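\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\tr}{{\mathrm{tr}}}
\newcommand{\pretr}{{\textup{pre-tr}}}
\newcommand{\Ttr}{T^{\tr}}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\id}{id}
\numberwithin{equation}{section}

\begin{document}

\title{Quasi-functors into DG quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Drinfeld's theorem on the DG quotient $\cC$ of $\cA$ modulo $\cB$ describes the quasi-functors out of $\cC$. We complete it by describing the quasi-functors into $\cC$ from an arbitrary DG category $\cK$. We also determine all $\cK$ for which these always form, up to direct summands, the Verdier quotient of the quasi-functors into $\cA$ by those into $\cB$.
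\end{abstract}

\maketitle

\noindent{\bf Conventions.}
The ground ring $k$ is an arbitrary nonzero commutative ring. DG categories are small and $k$-linear, and $\cA(x,y)$ is the complex of morphisms $x\to y$. Passing to resolutions \cite[13.5]{Dr}, we assume that all these complexes are homotopically flat. Tensor products of DG modules are derived. Triangulated subcategories are strictly full but need not be thick, and $\langle S\rangle$ is the triangulated subcategory generated by $S$. ``Countable'' includes ``finite''. References to \cite{Dr} use the numbering of the arXiv version.

\section{Introduction}

\subsection{}\label{dr}
Let $\cB$ be a full DG subcategory of a DG category $\cA$. Write $\cA^{\pretr}$ for the pretriangulated hull of $\cA$, $\cA^{\tr}$ for its homotopy category, and $T(\cA,\cC)$ for the category of quasi-functors from $\cA$ to $\cC$. Building on Keller's work \cite{Ke}, Drinfeld proved \cite[Main Theorem 1.6.2]{Dr} that two conditions on $\xi\in T(\cA,\cC)$ are equivalent:

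(i) $\Ho(\xi)$ is essentially surjective, and $\xi$ induces an equivalence $\cA^{\tr}/\cB^{\tr}\to\cC^{\tr}$;

(ii) for each DG category $\cK$, composition with $\xi$ identifies $T(\cC,\cK)$ with the full subcategory of $T(\cA,\cK)$ formed by the quasi-functors vanishing on $\cB$.

\noindent Such a $\xi$ exists and is essentially unique. It is called the \emph{DG quotient} of $\cA$ modulo $\cB$.

\subsection{}
Condition (ii) involves all test categories $\cK$, whereas (i) involves only one. Indeed, put $\Ttr(\cK,\cA):=T(\cK,\cA^{\pretr})$. This is a triangulated category, and if $\xi$ vanishes on $\cB$ we have a triangulated functor
\begin{equation}\label{Phi}
\Phi_{\cK}:\Ttr(\cK,\cA)/\Ttr(\cK,\cB)\longrightarrow\Ttr(\cK,\cC).
\end{equation}
The functor in (i), which is also the subject of \cite[Theorem 3.4]{Dr}, is the case $\cK=k$.

For a DG quotient, $\Phi_\cK$ is known to be an equivalence up to direct summands if $\cK$ is smooth and proper, and an equivalence if $\cK$ comes from a finite direct category (see \ref{history}). We extend (i) to all $\cK$ in \ref{main}. In general $\cK$ has to be resolved first, and in \ref{proj} and \ref{structure} we find exactly when this can be avoided.

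\subsection{Quasi-functors into the quotient}

\subsubsection{}\label{defs}
A complex of $k$-modules is \emph{finite} if it is quasi-isomorphic to a bounded complex of finitely generated free modules. A DG category $\cP$ is \emph{directed} if its Hom complexes are finite, $\cP(p,p)=k$ for all $p$, and its objects are partially ordered so that $\cP(p,q)=0$ unless $p\le q$. It is \emph{lower finite} if moreover each set $\{p\mid p\le q\}$ is finite. For example, the $k$-linearization $k[I]$ of a poset $I$ is directed, and $\Ttr(k[I],\cA)$ is the category of homotopy coherent $I$-diagrams in $\cA^{\pretr}$.

A \emph{presentation} of a DG category $\cK$ is a DG functor $r:\cP\to\cK$, with $\cP$ directed and lower finite, that induces an equivalence $\cP^{\tr}/\cN\to\cK^{\tr}$. Here $\cN$ is the kernel of $\cP^{\tr}\to\cK^{\tr}$.

Given a presentation, let $T_r(\cA,\cB)\subset\Ttr(\cP,\cA)$ consist of those $F$ which map $\cN$ into the thick closure of $\cB^{\tr}$. If $\xi$ vanishes on $\cB$ then $\xi F$ vanishes on $\cN$, so it descends to $\cK$ by (ii). We get a functor
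\begin{equation}\label{Phir}
\Phi_r:T_r(\cA,\cB)/\Ttr(\cP,\cB)\longrightarrow\Ttr(\cK,\cC).
\end{equation}

\subsubsection{\bf Main Theorem}\label{main}
{\it Every DG category has a presentation. Suppose that $\xi\in T(\cA,\cC)$ vanishes on $\cB$ and that $\Ho(\xi)$ is essentially surjective. Then conditions {\rm(i)} and {\rm(ii)} of \ref{dr} are equivalent to each of the following:

{\rm(iii)} $\Phi_{\cP}$ is an equivalence for every directed $\cP$ which is lower finite or has countably many objects;

{\rm(iv)} $\Phi_r$ is an equivalence for every DG category $\cK$ and every presentation $r$ of $\cK$.}

\medskip

So a single presentation of $\cK$ computes the quasi-functors from $\cK$ to all DG quotients, and the morphisms between them, by Verdier's calculus of fractions. By (iii), a coherent diagram in $\cC^{\pretr}$ indexed by any countable poset lifts to $\cA^{\pretr}$. No infinite sums or products in $\cA$ are required.

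\subsection{Projective DG categories}
Call a functor \emph{dense} if every object of its target is a direct summand of an object of its essential image. Let $\Delta=\Delta_\cK$ be the identity quasi-functor of $\cK$, i.e., the diagonal bimodule. We say that $\cK$ is a \emph{weak retract} of $\cK'$ if there are $i\in\Ttr(\cK,\cK')$ and $r\in\Ttr(\cK',\cK)$ such that $\Delta_\cK$ is a direct summand of $ri$.

\subsubsection{\bf Theorem}\label{proj}
{\it The following properties of a DG category $\cK$ are equivalent:

{\rm(a)} $\Phi_\cK$ is fully faithful and dense for every DG quotient;

{\rm(b)} $\Phi_\cK$ is full for every DG quotient;

{\rm(c)} $\Phi_\cK$ is faithful for every DG quotient;

{\rm(d)} $\Phi_\cK$ is dense for every DG quotient;

{\rm(e)} $\cK$ is a weak retract of a lower finite directed DG category.}

\medskip

We call such DG categories \emph{projective}.

\subsubsection{}\label{defs2}
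To describe them intrinsically we need some terminology. Put $h_y:=\cK(-,y)$. A DG category $\cK$ is \emph{proper} if its Hom complexes are perfect over $k$, and \emph{smooth} if $\Delta$ is a perfect bimodule. It is \emph{finitely} (resp.\ \emph{countably}) \emph{generated} if the category of perfect modules is the thick closure of finitely (resp.\ countably) many $h_y$. Let $\hat\cK\supset\cK$ be a small DG model of the category of perfect modules.

A bimodule has \emph{finite rank} if it lies in the triangulated subcategory generated by the bimodules $x\mapsto L(x)\otimes h_y$, where $y\in\cK$ and $L$ is a left $\cK$-module with all $L(x)$ finite. We say that $\cK$ has the \emph{approximation property} if for each finite set $S$ of objects there are a bimodule $G$ of finite rank and a morphism $G\to\Delta\oplus\Delta[1]$ which is an isomorphism at every $x\in S$.

Let $\cK$ be pretriangulated and $\cT:=\Ho(\cK)$. A triangulated subcategory of $\cT$ is \emph{admissible} if its inclusion has both adjoints. An \emph{admissible filtration} of $\cK$ is an increasing chain of admissible subcategories $\cT_\alpha\subset\cT$, indexed by the ordinals $\alpha\le\lambda$, such that $\cT_0=0$, $\cT_\lambda=\cT$, and $\cT_\alpha=\bigcup_{\beta<\alpha}\cT_\beta$ for limit $\alpha$. Its \emph{layers} are the full DG subcategories
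\[
\cQ_\alpha:=\{q\in\cT_{\alpha+1}\mid\Hom(q,\cT_\alpha)=0\}\subset\cK,\qquad\alpha<\lambda .
\]

\subsubsection{\bf Theorem}\label{structure}
{\it {\rm(1)} A finitely generated DG category is projective if and only if it is smooth and proper.

{\rm(2)} A countably generated DG category is projective if and only if it is proper and has the approximation property.

{\rm(3)} An arbitrary DG category $\cK$ is projective if and only if $\hat\cK$ has an admissible filtration whose layers are countably generated, proper, and have the approximation property.}

\medskip

For instance, if $\cK$ is $k[t]$ or $k[t]/(t^2)$ then each of (b), (c), (d) fails.

\subsection{Proposition}\label{sharp}
{\it {\rm(1)} For a totally ordered set $I$, the DG category $k[I]$ is projective if and only if $I$ is countable.

{\rm(2)} Over any field there is a countably generated projective $\cK$ such that $\hat\cK$ has no admissible filtration with finitely generated layers.

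{\rm(3)} Let $\cK$ be finitely generated. Then $\Phi_\cK$ is an equivalence for every DG quotient if and only if $\cK$ is smooth and proper and, in the Grothendieck group of perfect bimodules, $[\Delta]$ is the class of a bimodule of finite rank.}

\medskip

By (1), countability cannot be dropped from \ref{main}(iii) or \ref{structure}(2). By (2), the layers in \ref{structure}(3) cannot be required to be smooth and proper. By (3), direct summands cannot be omitted from \ref{proj}(a); see \ref{summands} for an example.

\subsection{Earlier work}\label{history}
Property (ii) has been refined and transported to other settings by To\"en \cite{To}, Tabuada \cite{Ta}, Lyubashenko--Manzyuk \cite{LM}, and Nikolaus--Scholze \cite[\S I.3]{NS}. These results concern functors out of the quotient.

If $\cK$ is smooth and proper then $\Ttr(\cK,\cA)$ agrees up to summands with the category of perfect bimodules \cite[Lemma 2.8]{TV}. So the ``if'' part of \ref{structure}(1) is a known consequence of \cite[1.6.3]{Dr}. Cisinski proved in a much more general setting that localization commutes with forming diagrams over finite direct categories \cite[\S7.6]{Ci}. The closest recent result known to us is due to Efimov \cite{Ef1}: among dualizable categories, the proper $\omega_1$-compact ones are internally projective. His internal Hom differs from $T$, and so does the answer, as $k[t]/(t^2)$ shows. We know of no earlier classification for $T$.

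Several ideas below are borrowed. Section \ref{FL} follows the Thomason--Neeman localization theorem \cite{Ne}. The presentation in \ref{presentation} is a Rees construction; Efimov covers categories by directed ones in a similar way \cite{Ef2}. Theorem \ref{structure}(3) is modeled on Kaplansky's theorem \cite{Ka} and on its analog for Boolean algebras \cite{Ko}, and \ref{chains} on the theory of projective lattices \cite{FN}. The example for \ref{sharp}(2) combines a Hermitian form studied by Hambleton--Teichner \cite{HT} with Orlov's way of realizing Euler forms \cite{Or}.

\subsection{Structure of the article}
In \S\ref{recoll} we fix notation and restate the problem as a lifting property. In \S\ref{gluing} we show that this property passes from the layers of an admissible filtration to the whole category. The statements above are proved in \S\S\ref{proofmain}--\ref{proofsharp}, in order.

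\section{Bimodules: recollections and notation}\label{recoll}

\subsection{}\label{bimod}
Let $D(\cA)$ be the derived category of right DG $\cA$-modules. We identify $\cA^{\tr}$ with $\langle h_a\mid a\in\cA\rangle\subset D(\cA)$. Put $D(\cK,\cA):=D(\cK^\circ\otimes\cA)$. An object $F$ of this category has values $F(x)\in D(\cA)$, $x\in\cK$. It is a quasi-functor if they are isomorphic to representable modules, and it belongs to $\Ttr(\cK,\cA)$ if they belong to $\cA^{\tr}$. Neither $D(\cK,\cA)$ nor $\Ttr(\cK,\cA)$ changes if $\cK$ or $\cA$ is replaced by its pretriangulated hull.

For $M\in D(\cK)$ put $F(M):=M\otimes_\cK F$. For $G\in D(\cA,\cA')$ put $GF:=F\otimes_\cA G$. This composition is exact, commutes with direct sums in each variable, and preserves the subcategories $\Ttr$. A DG functor $f$ is identified with the bimodule $x\mapsto h_{f(x)}$. Then $F\mapsto fF$ is derived induction, and we denote its right adjoint, restriction, by $f^*$.

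Left $\cK$-modules, such as $\tilde h_x:=\cK(x,-)$, are objects of $D(\cK,k)$. For a left module $L$ and $M\in D(\cA)$, the bimodule $L\otimes M$ satisfies
\begin{equation}\label{rankone}
G(L\otimes M)=L\otimes G(M),\qquad (L\otimes M)F=(LF)\otimes M .
\end{equation}

\subsection{}\label{double}
If a triangulated subcategory contains $X\oplus X'$ then it contains $X\oplus X[1]$, the cone of $0\oplus\id_{X'}$.

In particular, $\sigma\oplus\sigma[1]$ belongs to $\Ttr$ whenever the bimodule $\sigma$ has perfect values. Taking for $\sigma$ the bimodule inverse to $\cK\to\hat\cK$, we see that $\cK$ and $\hat\cK$ are weak retracts of each other. Note also that being a weak retract is a transitive relation.

\subsection{Lemma}\label{fractions}
{\it Let $u:\cD\to\cD'$ be a triangulated functor with right adjoint $v$, and let $\cS\subset\cR\subset\cD$ be triangulated subcategories with $u\cS=0$. Let $N\in\cD$ be such that each morphism from an object of $\cR$ to $C:=\Cone(N\to vuN)$ factors through an object of $\cS$. Then $\Hom_{\cD/\cS}(E,N)\to\Hom(uE,uN)$ is bijective for all $E\in\cR$.}

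\begin{proof}
A morphism $E\to C[n]$ in $\cD/\cS$ is a fraction $E\leftarrow E'\to C[n]$ with $E'\in\cR$, so it is zero. Hence $\Hom_{\cD/\cS}(E,N)=\Hom_{\cD/\cS}(E,vuN)$. As $vuN$ is right orthogonal to $\cS$, this equals $\Hom_\cD(E,vuN)=\Hom(uE,uN)$.
\end{proof}

\subsection{}\label{kernel}
Until the end of \S\ref{gluing} we fix a DG quotient $\xi:\cA\to\cC$ modulo $\cB$. After resolving $\cA$ we may assume that $\xi$ is a DG functor \cite[16.7.2]{Dr}. Induction identifies $D(\cB)$ with a subcategory of $D(\cA)$, and $D(\cK,\cB)$ with the subcategory of $D(\cK,\cA)$ formed by the bimodules with values in $D(\cB)$. By \cite[1.6.3, 4.6, 4.7]{Dr}, the functor $\xi^*:D(\cK,\cC)\to D(\cK,\cA)$ is fully faithful, and $\xi N=0$ if and only if $N\in D(\cK,\cB)$. So the cone of $N\to\xi^*\xi N$ always lies in $D(\cK,\cB)$.

A semi-free module is a filtered union of finitely generated ones. Therefore each morphism from an object of $\cA^{\tr}$ to an object of $D(\cB)$ factors through $\cB^{\tr}$. Applying this to identity morphisms and using \ref{double}, we get
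\begin{equation}\label{ker}
F\in\Ttr(\cK,\cA),\ \ \xi F=0\quad\Longrightarrow\quad F\oplus F[1]\in\Ttr(\cK,\cB).
\end{equation}

\subsection{}\label{FL}
Call $N\in D(\cK,\cA)$ \emph{good} if $\xi N\in\Ttr(\cK,\cC)$. Call a morphism $e$ a \emph{$\xi$-isomorphism} if $\xi e$ is invertible. Consider the following properties of $\cK$.

(F) Each morphism from an object of $\Ttr(\cK,\cA)$ to an object of $D(\cK,\cB)$ factors through an object of $\Ttr(\cK,\cB)$.

(L) For each good $N$ there is a $\xi$-isomorphism $E\to N$ with $E\in\Ttr(\cK,\cA)$.

(L$'$) For each good $N$ there are a good $N'$ and a $\xi$-isomorphism $E\to N\oplus N'$ with $E\in\Ttr(\cK,\cA)$.

\subsection{Lemma}\label{lifting}
{\it {\rm(1)} If {\rm(F)} holds then $\Phi_\cK$ is fully faithful.

{\rm(2)} {\rm(L)} holds if and only if {\rm(F)} holds and $\Phi_\cK$ is essentially surjective. In particular, $\cK=k$ satisfies {\rm(L)}.

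{\rm(3)} {\rm(L$'$)} implies that $\Phi_\cK$ is dense. The converse is true if {\rm(F)} holds.}

\begin{proof}
Assume (F). Then \ref{fractions} applies to every $N\in D(\cK,\cA)$, with $\cR=\Ttr(\cK,\cA)$ and $\cS=\Ttr(\cK,\cB)$. This gives (1). It also shows that an isomorphism $\xi E\to\xi N$ with $E\in\cR$ comes from a fraction $E\leftarrow E'\to N$, where $E'\in\cR$ and $E'\to N$ is a $\xi$-isomorphism. So essential surjectivity implies (L). If we only have $\xi E\cong\xi N\oplus F'$, then $F'\in\Ttr(\cK,\cC)$ and we apply the same argument to $N\oplus\xi^*F'$. So density implies (L$'$).

Conversely, taking $N=\xi^*F$ shows that (L) implies essential surjectivity and (L$'$) implies density.

It remains to deduce (F) from (L). Let $f:X\to M$ be as in (F), and include it in a distinguished triangle $N\to X\to M$. Then $N\to X$ is a $\xi$-isomorphism, so $N$ is good. Choose $E\to N$ as in (L). The morphism $f$ factors through $B:=\Cone(E\to X)$, hence through $B\oplus B[1]$, which lies in $\Ttr(\cK,\cB)$ by \eqref{ker}.
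\end{proof}

\section{Admissible filtrations}\label{gluing}

\subsection{}\label{layers}
Let $\cK$ be pretriangulated, with an admissible filtration $(\cT_\alpha)_{\alpha\le\lambda}$. Let $\rho_\alpha$ be right adjoint to $\cT_\alpha\to\cT$. Let $\tau_\alpha:\cQ_\alpha\to\cK$ be the inclusion, and put $\sigma_\alpha:=\tau_\alpha^*\Delta$, so that $\sigma_\alpha(x)$ is the restriction of $h_x$ to $\cQ_\alpha$.

Since $\cT_\alpha\to\cT$ has a left adjoint, each $x\in\cT$ gives a distinguished triangle
\begin{equation}\label{layertriangle}
q\to\rho_{\alpha+1}x\to x',\qquad q\in\cQ_\alpha,\quad x'\in\cT_\alpha .
\end{equation}
Then $\sigma_\alpha(x)\cong h_q$. Thus $\sigma_\alpha\in T(\cK,\cQ_\alpha)$ and $\sigma_\alpha\tau_\alpha\cong\Delta$. The value at $x$ of the counit $\tau_\alpha\sigma_\alpha\to\Delta$ is $h_q\to h_x$. By \eqref{layertriangle} and transfinite induction, the layers generate $\cT$ as a triangulated category.

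\subsection{Lemma}\label{pointfinite}
{\it For each $x\in\cK$ one has $\sigma_\alpha(x)=0$ for all but finitely many $\alpha$.}

\begin{proof}
We prove this for $x\in\cT_\gamma$ by induction on $\gamma$. Only the case $\gamma=\beta+1$ needs an argument. If $\alpha>\beta$ then $\sigma_\alpha(x)=0$. If $\alpha<\beta$ then $\cQ_\alpha\subset\cT_\beta$, so $\sigma_\alpha(x)\cong\sigma_\alpha(\rho_\beta x)$, and the induction hypothesis applies to $\rho_\beta x$.
\end{proof}

\subsection{Proposition}\label{glue}
{\it If all layers satisfy {\rm(L)}, so does $\cK$. The same is true for {\rm(L$'$)}.}

\begin{proof}
We treat (L$'$). For (L), all the bimodules $\bar N$ and $N'_\alpha$ below are taken to be zero.

Let $N$ be good. We construct an increasing chain of DG bimodules $N_\alpha$, $\alpha\le\lambda$, with $N_0=N$, such that
\begin{equation}\label{hyp}
N_\alpha\mbox{ is good, and }\xi N_\alpha\mbox{ vanishes on }\cT_\alpha .
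\end{equation}

Given $N_\alpha$, apply (L$'$) for $\cQ_\alpha$ to $N_\alpha\tau_\alpha$. We get a $\xi$-isomorphism $\bar E\to N_\alpha\tau_\alpha\oplus\bar N$. Put $E_\alpha:=\bar E\sigma_\alpha\in\Ttr(\cK,\cA)$ and $N'_\alpha:=\bar N\sigma_\alpha$; the latter is good. Consider the composition
\[
e_\alpha:E_\alpha\longrightarrow N_\alpha\tau_\alpha\sigma_\alpha\oplus N'_\alpha\longrightarrow N_\alpha\oplus N'_\alpha .
\]
The first arrow is a $\xi$-isomorphism. At $x\in\cT_{\alpha+1}$ the cone of the second one is $N_\alpha(x')$, with $x'$ as in \eqref{layertriangle}, and $\xi N_\alpha(x')=0$. Replace $E_\alpha$ by a semi-free bimodule, represent $e_\alpha$ by a closed morphism, and put $N_{\alpha+1}:=\Cone(e_\alpha)$. This bimodule contains $N_\alpha\oplus N'_\alpha$ and satisfies \eqref{hyp}.

For a limit ordinal $\alpha$ put $N_\alpha:=\bigcup_{\beta<\alpha}N_\beta$. By \ref{pointfinite}, for fixed $x$ almost all $E_\beta(x)$ and $N'_\beta(x)$ are acyclic. So $N_\beta(x)\to N_\alpha(x)$ is a quasi-isomorphism for all large $\beta<\alpha$, and \eqref{hyp} persists.

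Now put $N':=\bigoplus_\alpha N'_\alpha$, which is good by \ref{pointfinite}. The sum $N\oplus N'$ is a DG subbimodule of $N_\lambda$; write the quotient as $E[1]$. As $\xi N_\lambda=0$, the connecting morphism $E\to N\oplus N'$ is a $\xi$-isomorphism. Finally, $E(x)$ has a continuous well-ordered filtration with quotients $E_\alpha(x)\in\cA^{\tr}$, almost all of them acyclic. So $E(x)\in\cA^{\tr}$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}

For a set $D$ of objects of a directed DG category $\cP$ we write $\langle D\rangle:=\langle h_p\mid p\in D\rangle$. We call $D$ a \emph{lower set} if $p\le q\in D$ implies $p\in D$.

\subsection{Lemma}\label{adm}
{\it {\rm(1)} If $D$ is finite then $\langle D\rangle$ is admissible in $\cP^{\tr}$.

{\rm(2)} If $\cP$ is lower finite and $D$ is a lower set then $\langle D\rangle$ is admissible in $\cP^{\tr}$. For any $D'$, the left adjoint to the inclusion maps $\langle D'\rangle$ into $\langle D\cap D'\rangle$.}

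\begin{proof}
(1) This is the usual argument for exceptional collections. All $\RHom$ complexes in $\cP^{\tr}$ are finite. Number the $h_p$, $p\in D$, as $e_1,\dots,e_n$ so that $\RHom(e_i,e_j)=0$ for $i>j$. Replacing $X$ by the cone of $\RHom(e_i,X)\otimes e_i\to X$, successively for $i=n,\dots,1$, we reach an object right orthogonal to $\langle D\rangle$. Replacing $X$ by the fiber of $X\to\RHom(X,e_i)^*\otimes e_i$, successively for $i=1,\dots,n$, we reach an object left orthogonal to $\langle D\rangle$.

(2) Each $X\in\cP^{\tr}$ lies in $\langle D'\rangle$ for a finite lower set $D'$. By (1) there is a triangle $X'\to X\to X''$ with $X'\in\langle D\cap D'\rangle$ and $X''$ acyclic on $D\cap D'$. As $X''\in\langle D'\rangle$, it is also acyclic outside $D'$. So it is right orthogonal to $\langle D\rangle$. This gives the right adjoint.

Next, $\RHom(h_p,h_q)=0$ for $p\notin D$, $q\in D$. Hence for any $D'$ each $X\in\langle D'\rangle$ fits into a triangle $X'\to X\to X''$ with $X'\in\langle D'\setminus D\rangle$ and $X''\in\langle D'\cap D\rangle$. Here $X'$ is left orthogonal to $\langle D\rangle$. This gives the left adjoint.
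\end{proof}

\subsection{Proposition}\label{directed}
{\it Let $\cP$ be directed, and either lower finite or with countably many objects. Then $\cP$ satisfies {\rm(L)} for every DG quotient. Hence it satisfies {\rm(F)}, and $\Phi_\cP$ is an equivalence.}

\begin{proof}
Well-order the objects as $p_\alpha$, $\alpha<\lambda$, so that the initial segments $D_\alpha:=\{p_\beta\mid\beta<\alpha\}$ are lower sets in the first case, and are finite for $\alpha<\lambda$ in the second. (In the first case, sort the objects $q$ by the size of $\{p\mid p\le q\}$.) By \ref{adm}, the subcategories $\cT_\alpha:=\langle D_\alpha\rangle$ form an admissible filtration of $\cP^{\pretr}$.

The triangulated category $\Ho(\cQ_\alpha)\simeq\cT_{\alpha+1}/\cT_\alpha$ is generated by the image of $p=p_\alpha$. By \cite[3.1, 3.4]{Dr} its graded endomorphism algebra is $k$, because all products $\cP(q_n,p)\otimes\dots\otimes\cP(p,q_1)$ with $n\ge1$ and $q_j\ne p$ vanish. So $\cQ_\alpha$ is quasi-equivalent to $k^{\pretr}$. Now apply \ref{lifting} and \ref{glue}.
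\end{proof}

\subsection{Construction of a presentation}\label{presentation}
By \cite[13.5]{Dr} we may assume that $\cK$ is semi-free. Then, as a graded category, it is the path category of a quiver, whose arrows are added in successive stages so that $dg$ involves only arrows added before $g$. By induction on the stage, give each arrow $g$ an integer weight $w(g)\ge1$ so that all paths occurring in $dg$ have total weight at most $w(g)$.

Call a finite subquiver $Q$ \emph{stable} if for each arrow $g$ of $Q$ the paths occurring in $dg$ lie in $Q$. Each finite subquiver is contained in a stable one. Let $J$ be the set of pairs $(Q,n)$, where $Q$ is stable and $n\ge0$ is an integer. Put $(Q,n)<(Q',n')$ if $Q\subset Q'$ and $n<n'$. The poset $J$ is filtered, and each element has finitely many predecessors.

The objects of $\cP$ are the pairs $(j,x)$, where $j=(Q,n)\in J$ and $x$ is a vertex of $Q$. For $j=(Q,n)<j'=(Q',n')$ let
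\[
\cP((j,x),(j',y))\subset\cK(x,y)
\]
be the span of the paths from $x$ to $y$ in $Q'$ of weight at most $n'-n$. This is a subcomplex with a finite basis. Let the endomorphism complexes be $k$, and let all other Hom complexes be zero. With the composition of $\cK$ we get a lower finite directed DG category $\cP$ and a DG functor $r:\cP\to\cK$, $(j,x)\mapsto x$.

Fix $y\in\cK$. The empty path gives morphisms $t_{jj'}:(j,y)\to(j',y)$ for $j\le j'$, whose cones lie in $\cN$. The filtered colimit of the DG modules $h_{(j',y)}$ along these morphisms is $r^*h_y$. So $\Cone(h_{(j,y)}\to r^*h_y)$ is the filtered colimit of the modules $\Cone(t_{jj'})$, and every morphism to it from an object of $\cP^{\tr}$ factors through $\cN$. By \ref{fractions},
\[
\Hom_{\cP^{\tr}/\cN}(X,h_{(j,y)})\longrightarrow\Hom_{\cK^{\tr}}(r(X),h_y)
\]
is bijective for all $X\in\cP^{\tr}$. The objects $h_{(j,y)}$ generate $\cP^{\tr}$, and their images generate $\cK^{\tr}$. So $\cP^{\tr}/\cN\to\cK^{\tr}$ is an equivalence.

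\subsection{}
Proposition \ref{directed} gives (i)$\Rightarrow$(iii). Taking $\cP=\cK=k$ gives (iv)$\Rightarrow$(i).

Assume (iii), and let $r:\cP\to\cK$ be a presentation. Then $\cP^{\pretr}\to\cK^{\pretr}$ is a DG quotient. By (ii) for this quotient, $\Ttr(\cK,\cC)$ is the full subcategory of $\Ttr(\cP,\cC)$ formed by the objects vanishing on $\cN$. Its preimage in $\Ttr(\cP,\cA)$ is $T_r(\cA,\cB)$, since $\Phi_k$ is an equivalence. This preimage is a triangulated subcategory containing $\Ttr(\cP,\cB)$. So the equivalence $\Phi_\cP$ restricts to an equivalence $\Phi_r$, which proves (iv). \hfill\qedsymbol

\section{Proof of Theorem \ref{proj}}\label{proofproj}

Clearly (a) implies (b) and (d).

\subsection{(e)$\Rightarrow$(a)}\label{ea}
Let $\Delta_\cK$ be a summand of $ri$, where $i\in\Ttr(\cK,\cP)$, $r\in\Ttr(\cP,\cK)$, and $\cP$ is lower finite directed. Let $f:X\to M$ be as in (F). By \ref{directed}, $fr:Xr\to Mr$ factors through some $B\in\Ttr(\cP,\cB)$. Then $fri$ factors through $Bi$, and so does its retract $f$. Thus $\cK$ satisfies (F).

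If $F\in\Ttr(\cK,\cC)$ then $Fr\cong\xi E$ for some $E\in\Ttr(\cP,\cA)$, and $F$ is a summand of $Fri\cong\xi Ei$. So $\Phi_\cK$ is dense. By \ref{lifting}, $\cK$ satisfies (a), and also (L$'$).

\subsection{(d)$\Rightarrow$(e)}
Choose a presentation $r:\cP\to\cK$. Apply (d) to the DG quotient $\cP^{\pretr}\to\cK^{\pretr}$ and the object $\Delta\in\Ttr(\cK,\cK)$.

\subsection{(b)$\Rightarrow$(c)}
By \eqref{ker}, $\Phi=\Phi_\cK$ kills no nonzero object, so it reflects isomorphisms. Let $\Phi f=0$, and take a triangle $Z\xrightarrow{u}X\xrightarrow{f}Y$. Then $\Phi u$ has a section, which is of the form $\Phi v$ by fullness. So $uv$ is invertible, and $f=0$.

\subsection{(c)$\Rightarrow$(e)}
Choose a presentation $r:\cP\to\cK$. We define a DG category $\cA$ with objects on three levels: objects $x'$ on level $0$ and $x''$ on level $2$ for each $x\in\cK$, and the objects of $\cP$ on level $1$. Put $\pi(x')=\pi(x'')=x$ and $\pi(p)=r(p)$. Let
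\[
\cA(a,b):=\begin{cases}
0&\mbox{if the level of $a$ exceeds that of $b$,}\\
\cP(a,b)&\mbox{if both levels equal $1$,}\\
\cK(\pi a,\pi b)&\mbox{otherwise.}
\end{cases}
\]
Composition comes from $\cP$, $\cK$ and $r$, so that $\pi:\cA\to\cK$ is a DG functor. Let $X,Y:\cK\to\cA$ be the embeddings onto levels $0$ and $2$. The identities of $\cK$ define a morphism $f:X\to Y$ with $\pi f=\id_\Delta$.

Let $\xi:\cA\to\cC$ be the DG quotient modulo $\cB:=\cP$. By \cite[1.3.1]{Dr},
\[
\cC(x',y'')\cong\Cone\bigl(\cK(r-,y)\otimes_\cP\cK(x,r-)\to\cK(x,y)\bigr).
\]
The arrow is the value at $x$ of the counit $r(r^*h_y)\to h_y$. It is invertible, since $r^*$ is fully faithful by \ref{kernel}. So the bimodule $(\xi X)^*\xi Y$ is acyclic, and by adjunction $\Hom(\xi X,\xi Y)=0$.

By (c), $f$ vanishes in the Verdier quotient, so it factors through an object $i\in\Ttr(\cK,\cP)$. Applying $\pi$, we see that $\id_\Delta$ factors through $ri$. \hfill\qedsymbol

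\medskip

\noindent{\bf Remark.} By (e), a weak retract of a projective DG category is projective. So $\cK$ is projective if and only if $\hat\cK$ is.

\section{Proof of Theorem \ref{structure}}\label{proofstructure}

\subsection{}\label{theta}
Let $\cP_0$ be a full subcategory of a directed $\cP$, with finitely many objects. The normalized bar resolution of $\Delta_{\cP_0}$ has one term for each strictly increasing chain of objects. So $\Delta_{\cP_0}\in\langle\tilde h_p\otimes h_q\mid p,q\in\cP_0\rangle$. Inducing on both sides, we see that $\Theta:=\cP\otimes_{\cP_0}\cP\in D(\cP,\cP)$ has finite rank. The morphism $\Theta\to\Delta_\cP$ is an isomorphism at the objects of $\cP_0$. In particular, all directed DG categories have the approximation property.

\subsection{Necessity in (1) and (2)}\label{nec}
Let $\cK$ be projective and let $r:\cP\to\cK$ be a presentation. By \ref{proj}(a) and \ref{double}, there is an $i\in\Ttr(\cK,\cP)$ with $ri\cong\Delta\oplus\Delta[1]$. Consider the morphisms in $D(k)$
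\[
\cK(x,y)\to\RHom(i(x),i(y))\to\RHom(ri(x),ri(y))\to\RHom(h_x,h_y),
\]
the last of which is given by the summand $\Delta$. Their composition is the Yoneda isomorphism, and the second term is finite. So $\cK$ is proper.

Given a finite set $S$, choose $\cP_0$ as in \ref{theta} so that $i(x)\in\cP_0^{\tr}$ for $x\in S$. Then $G:=r\Theta i$ has finite rank by \eqref{rankone}, and $G\to ri$ is an isomorphism on $S$. This is the approximation property.

Suppose that $S$ generates $\cK$. Then $\Theta i\to i$ is an isomorphism everywhere, so $i$ is induced from some $i_0\in D(\cK,\cP_0)$. Thus $ri\cong ji_0$, where $j:=r|_{\cP_0}$. The counit $jj^*M\to M$ is a split epimorphism for $M=ji_0$, hence also for its summand $M=\Delta$. But $jj^*\Delta=\cK\otimes_{\cP_0}\cK$ is induced from $\Delta_{\cP_0}$ on both sides, so it is perfect. Therefore $\cK$ is smooth.

\subsection{Sufficiency in (2)}
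Let $\cK$ be proper, have the approximation property, and be generated by $x_1,x_2,\dots$ We will show that $\cK$ is a weak retract of a directed DG category with countably many objects. By \ref{directed} this is enough.

\subsubsection{}\label{cells}
We define $R_n\in\Ttr(\cK,\cK)$ vanishing at $x_1,\dots,x_n$, starting with $R_0:=\Delta$. Given $R_n$, choose a finite $S$ with $R_n(x_{n+1})\in\langle h_y\mid y\in S\rangle$. Choose $G_n\to\Delta\oplus\Delta[1]$ as in the approximation property for $S$, and put
\[
R_{n+1}:=\Cone(G_nR_n\to R_n\oplus R_n[1]).
\]
Each $h_x$ lies in the thick closure of finitely many $h_{x_n}$. So for fixed $x$ we have $R_n(x)=0$ for $n\gg0$.

Put $V_n:=R_n\oplus\bigoplus_{m\ge n}R_m[1]$. Then $\Delta$ is a summand of $V_0$, there are triangles $G_nR_n\to V_n\to V_{n+1}$, and $V_n(x)=0$ for $n\gg0$. By the octahedral axiom, the fibers of $V_0\to V_n$ form a sequence of objects over $V_0$ with successive cones $G_nR_n$. By \eqref{rankone}, $G_nR_n$ is a finite iterated extension of bimodules $(LR_n)\otimes h_y$, where $L$, and hence $LR_n$, has finite values.

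Refining the sequence accordingly, we get objects $0=U_0\to U_1\to\cdots$ over $V_0$ and distinguished triangles
\begin{equation}\label{attach}
U_m\to U_{m+1}\to L_m\otimes h_{y_m}\xrightarrow{\delta_m}U_m[1].
\end{equation}
Here each $L_m$ has finite values. For fixed $x$ and $m\gg0$ we have $L_m(x)=0$, and $U_m(x)\to V_0(x)$ is an isomorphism.

\subsubsection{}
Let $\cQ$ be the DG category with objects $0,1,2,\dots$ and
\[
\cQ(m,l):=\cK(y_m,y_l)\ \ (m>l),\qquad\cQ(m,m):=k,\qquad\cQ(m,l):=0\ \ (m<l).
\]
Let $s:\cQ\to\cK$ be the DG functor $m\mapsto y_m$. For $W\in D(\cK,\cQ)$ consider the map
\begin{equation}\label{bij}
\Hom(L_m\otimes h_m,W)\longrightarrow\Hom(L_m\otimes h_{y_m},sW).
\end{equation}
By adjunction it is obtained by applying $\Hom(L_m,-)$ to the morphism of left $\cK$-modules $W(-)(m)\to(sW)(-)(y_m)$. This morphism is invertible for $W=L_l\otimes h_l$ with $l<m$. So \eqref{bij} is bijective for all $W\in\langle L_l\otimes h_l\mid l<m\rangle$.

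We can therefore lift the morphisms $\delta_m$ one after another. This gives a sequence $\tilde U_m\in\langle L_l\otimes h_l\mid l<m\rangle$ with successive cones $L_m\otimes h_m$, and an isomorphism of sequences $s\tilde U_m\cong U_m$. Let $i$ be the homotopy colimit of the $\tilde U_m$. For fixed $x$ the sequence $\tilde U_m(x)$ stabilizes, so $i\in\Ttr(\cK,\cQ)$ and $si\cong V_0$. Thus $\cK$ is a weak retract of $\cQ$.

Since $\cK$ is proper, the complexes $\cQ(m,l)$ are perfect. To make them finite, tensor those with $m>l$ by the square-zero algebra $k\oplus k[1]$ (see \ref{double}). The result is a directed DG category with countably many objects, of which $\cQ$ is a retract.

\subsection{Sufficiency in (1)}
If $\cK$ is proper then the modules $\tilde h_x\oplus\tilde h_x[1]$ have finite values. If it is also smooth then $\Delta$ is a summand of a bimodule of finite rank. By \ref{double}, $\Delta\oplus\Delta[1]$ itself has finite rank. So (2) applies.

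\subsection{Proof of (3)}
We may assume that $\cK=\hat\cK$. Suppose that $\cK$ has a filtration as in (3). Its layers are projective by (2), so they satisfy (L$'$) by \ref{ea}. By \ref{glue} and \ref{lifting}(3), $\cK$ satisfies \ref{proj}(d).

Conversely, let $\cK$ be projective, and let $\cP$, $i$, $r$ be as in \ref{proj}(e). We view $i$ and $r$ as triangulated functors between $\cT=\Ho(\cK)$ and $\cP^{\tr}$. There are natural transformations $a:\id\to ri$ and $b:ri\to\id$ with $ba=\id$. Call a lower set $D$ \emph{closed} if $ir(h_p)\in\langle D\rangle$ for all $p\in D$. Let $\cT_D\subset\cT$ be the thick closure of $r\langle D\rangle$.

\subsubsection{\bf Lemma}\label{closed}
{\it If $D$ is closed then $\cT_D$ is admissible.}

\begin{proof}
By \ref{adm}(2), $\langle D\rangle$ is admissible, hence thick in $\cP^{\tr}$. So $i(\cT_D)\subset\langle D\rangle$. Let $\rho$ be right adjoint to $\langle D\rangle\to\cP^{\tr}$, and fix $y\in\cT$. For $f:x\to y$ with $x\in\cT_D$, the morphism $i(f)$ lifts uniquely to $\tilde f:i(x)\to\rho i(y)$. The rule $f\mapsto r(\tilde f)a_x$ is a morphism of functors on $\cT_D$
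\[
\Hom(-,y)\longrightarrow\Hom(-,r\rho i(y)).
\]
It has a left inverse, induced by $r\rho i(y)\to ri(y)\xrightarrow{b}y$. Since $r\rho i(y)\in\cT_D$ and idempotents split in $\cT_D$, the functor $\Hom(-,y)$ on $\cT_D$ is representable. This gives the right adjoint. Reversing the arrows gives the left one.
\end{proof}

\subsubsection{}
Unions of closed sets are closed. Each object $p$ lies in a countable closed set $D(p)$, because each object forces only finitely many others into the set. Enumerate the objects of $\cP$ as $p_\alpha$, $\alpha<\lambda$. Put $D_\alpha:=\bigcup_{\beta<\alpha}D(p_\beta)$ and $\cT_\alpha:=\cT_{D_\alpha}$. Every $x$ is a summand of $ri(x)$, so $\cT_\lambda=\cT$. By \ref{closed} we have an admissible filtration.

By \ref{layers}, $\cQ_\alpha$ is a weak retract of $\cK$, so it is projective. It is generated by the objects $\sigma_\alpha(r(h_p))$ with $p\in D(p_\alpha)$, so it is countably generated. Now apply (2). \hfill\qedsymbol

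\section{Proof of Proposition \ref{sharp}}\label{proofsharp}

\subsection{Totally ordered sets}\label{chains}
If $I$ is countable then $k[I]$ is projective by \ref{directed}. Suppose that $I$ is uncountable and $k[I]$ is projective. Take $r:\cP\to k[I]$ and $i$ as in \ref{nec}. For $x\in I$ choose a finite lower set $D_x$ with $i(x)\in\langle D_x\rangle$. By the sunflower lemma for uncountable families of finite sets, there are an uncountable $I'\subset I$ and a finite $D$ such that $D_x\cap D_y=D$ for all distinct $x,y\in I'$. The set $S:=r(D)\subset I$ is finite, so we can choose $x<y$ in $I'$ with $[x,y]\cap S=\emptyset$.

Let $f:h_x\to h_y$ be the canonical morphism. By \ref{adm}(2), $i(f)$ factors through $\langle D\rangle$. As $f$ is a retract of $ri(f)$, it factors through some $Z\in\langle h_z\mid z\in S\rangle$. The map $Z(y)\to Z(x)$ is a quasi-isomorphism, since this is true for each $h_z$, $z\in S$. So $h_x\to Z$ extends along $f$ to $h_y\to Z$. The composition $h_y\to Z\to h_y$ is a scalar that fixes $f$, hence is the identity. Thus $h_y$ is a summand of $Z$.

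This is impossible: tensoring with the left module equal to $k$ at $y$ and to $0$ elsewhere kills $Z$ but not $h_y$. We have proved (1).

\subsection{A lattice}\label{lattice}
Put $R:=\BZ[t,t^{-1}]$, $f:=t+t^{-1}$, and $g:=f+f^2$. We use the matrix from \cite{HT}:
\[
H:=\begin{pmatrix}1+g&g&1+f&f\\ g&1+g&f&1+f\\ 1+f&f&2&0\\ f&1+f&0&2\end{pmatrix}
=\begin{pmatrix}\frac12(1+B^2)&B\\ B&2\end{pmatrix},
\]
where $B$ is the upper right $2\times2$ block. Give $R^4$ the scalar product for which the vectors $t^je_u$ ($j\in\BZ$, $1\le u\le4$) are orthonormal. Let $\Lambda$ be the abelian group $R^4$ with the symmetric form $(a,a')\mapsto(a,Ha')$.

\subsubsection{\bf Lemma}\label{indec}
{\it The matrix $H$ is a product of elementary matrices over $R$. The lattice $\Lambda$ is positive definite, and it is not an orthogonal direct sum of two nonzero subgroups.}

\begin{proof}
Elementary row operations turn the first and third rows of $H$ into $(1,-1,0,0)$ and $(0,0,1,-1)$. Add the first column to the second and the third to the fourth, and then clear the first and third columns. What remains, besides two diagonal entries $1$, is the block
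\[
\begin{pmatrix}1+2g&1+2f\\ 1+2f&2\end{pmatrix}
\]
of determinant $1$. Subtracting $f$ times its second row from the first produces an entry $1$. So this block is a product of elementary matrices, and so is $H$.

For $v,v'\in R^2$ the norm of $(v,v')\in\Lambda$ is $\frac12(|v|^2+|w|^2)$, where $w:=Bv+2v'$. So $\Lambda$ is positive definite. It has no vectors of norm $1$. Indeed, $B^2\equiv1\bmod2$, so if one of $v,w$ vanishes then the other is divisible by $2$; and if $|v|=1$ then $w$ has five odd coordinates.

The vectors $t^je_u$ have norm $2$ or $3$ in $\Lambda$. So in an orthogonal decomposition each of them lies in one of the two summands. Now $t^je_1$ pairs nontrivially with $t^je_3$, $t^{j+1}e_3$ and $t^{j+1}e_4$, while $t^je_2$ pairs nontrivially with $t^je_4$. Hence all of them lie in the same summand.
\end{proof}

\subsection{The example}
Let $k$ be a field. By \ref{indec} we can write
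\[
H=\prod_{c=1}^m(1+\varepsilon_ct^{a_c}E_{u_cv_c}),\qquad\varepsilon_c=\pm1,\quad u_c\ne v_c,
\]
where the $E_{uv}$ are matrix units. Consider the quiver with vertices $(u,j)$, $1\le u\le4$, $j\in\BZ$, and an arrow $(u_c,j)\to(v_c,j+a_c)$ of \emph{color} $c$ for each $c$ and $j$. This arrow has degree $0$ if $\varepsilon_c=1$ and degree $1$ otherwise.

Let $\cK$ be the quotient of the path category by the paths of length two along which the color does not strictly increase, with zero differential. The paths with strictly increasing colors form a basis of $\cK$. Only finitely many of them begin or end at a given vertex, and
\begin{equation}\label{euler}
\sum_j\chi\bigl(\cK((u,0),(v,j))\bigr)\,t^j=H_{uv}.
\end{equation}

\subsubsection{}
The relations are quadratic monomials, so $\Delta$ has the following standard resolution \cite{Ba}. Its $n$-th term is a direct sum of shifts of bimodules $\tilde h_y\otimes h_x$, one for each path $\gamma:x\to y$ of length $n$ all of whose subpaths of length two are relations. The differential splits off the first or the last arrow of $\gamma$.

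Arrows of the same color are not composable, so the colors strictly decrease along $\gamma$. Hence $n\le m$, and only finitely many $\gamma$ end at a given vertex.

It follows that for a finite set $S$ only finitely many of the summands have a nonzero value on $S$. The corresponding paths and their subpaths span a DG subbimodule $G$ of the resolution. It has finite rank, and $G\to\Delta$ is an isomorphism on $S$. By \ref{structure}(2), $\cK$ is projective.

\subsubsection{}
Put $\cT:=\Ho(\hat\cK)$. For a perfect module $M$ the space $\bigoplus_xH^*M(x)$ is finite-dimensional. Tensoring $M$ with the above resolution shows that $M\in\cK^{\tr}$. So the classes $[h_x]$ generate $K_0(\cT)$. By \eqref{euler} and positive definiteness they form a basis, and $K_0(\cT)$ with its Euler form is isomorphic to $\Lambda$.

Let $\cT'\subset\cT$ be the homotopy category of a finitely generated layer of an admissible filtration. Its inclusion has a right adjoint by \ref{layers}, so $K_0(\cT)=K_0(\cT')\oplus K_0(\cT'^\perp)$. This sum is orthogonal, the Euler form being symmetric. The finitely many generators of $\cT'$ are all acyclic at some vertex $x$, so $K_0(\cT'^\perp)$ contains $[h_x]\ne0$. By \ref{indec}, $K_0(\cT')=0$.

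The layers generate $\cT$. If all of them were finitely generated we would get $K_0(\cT)=0$, which is false. We have proved (2).

\subsection{Direct summands}\label{summands}
Let $\cK$ be finitely generated, and suppose that $\Phi_\cK$ is always an equivalence. Then $\cK$ is smooth and proper, and for a presentation $r$ we have $\Delta\cong ri$ for some $i\in\Ttr(\cK,\cP)$. As in \ref{nec}, $ri\cong r\Theta i$ for a suitable $\cP_0$. So $\Delta$ has finite rank.

Conversely, let $\cK$ be smooth and proper, and let $[\Delta]=\sum_l[L_l\otimes h_{y_l}]$, a finite sum in which each $L_l$ has finite values. Let $\cD$ be the category of perfect objects of $D(\cK,\cC)$. By smoothness and \eqref{rankone}, each $F=F\Delta\in\Ttr(\cK,\cC)$ lies in $\cD$.

The functor $\Phi_\cK$ is fully faithful, so its essential image $\cD'$ is a triangulated subcategory of $\cD$. It contains $L\otimes M$ whenever $L$ has finite values and $M\in\cC^{\tr}$. Taking $L=\tilde h_x\oplus\tilde h_x[1]$, we see that $\cD'$ is dense in $\cD$. By Thomason's theorem \cite[Theorem 2.1]{Th}, an object of $\cD$ lies in such a subcategory as soon as its class lies in the image of $K_0(\cD')\to K_0(\cD)$. Since $[F]=\sum_l[L_l\otimes F(y_l)]$, we get $F\in\cD'$. This proves (3). \hfill\qedsymbol

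\medskip

\noindent{\bf Example.} Over a field, the condition in (3) implies that the finitely many classes $[h_{y_l}]$ generate the Grothendieck group of perfect modules. So it fails for the DG category $\cK$ of perfect complexes on a complex elliptic curve. For this $\cK$ the functor $\Phi_\cK$ is always fully faithful and dense, but it is not always essentially surjective.

\end{document}
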